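\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator*{\Av}{Avg}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}

\begin{document}

\title[A short proof of Chu's recurrence theorem]{A short proof of Chu's recurrence theorem\\ for two commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu proved that if two commuting measure preserving transformations $T,S$ generate an ergodic action, then $\mu(A\cap T^nA\cap S^nA)>\mu(A)^4-\epsilon$ for a syndetic set of $n$. The known proofs pass to a magic or sated extension of the system. We give a short, self-contained proof inside the original system. We call a function structured if its values along almost every orbit form, on finite boxes, a convex combination of bounded rank one matrices. A change of variable shows that these functions control the relevant averages. Random sampling and Parseval's identity, applied to a single orbit, show that their triple correlations are almost periodic.
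\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ and $S$ are commuting invertible measure preserving transformations of a probability space $(X,\CX,\mu)$. We assume that the system is \emph{ergodic}: every set invariant under both $T$ and $S$ has measure $0$ or $1$. A subset of $\Z$ is \emph{syndetic} if it meets every sufficiently long interval. We give a new proof of the following result.

\begin{theorem}[{Chu \cite[Theorem 1.1]{Chu}}]\label{main}
For every $A\in\CX$ with $\mu(A)>0$ and every $\epsilon>0$, the set
\[
\{n\in\Z:\ \mu(A\cap T^nA\cap S^nA)>\mu(A)^4-\epsilon\}
\]
is syndetic.
\end{theorem}

\subsection*{Previous work}
For $S=T^2$, Bergelson, Host and Kra \cite{BHK} proved this with exponent $3$ and showed that ergodicity is needed. Chu showed that the exponent $3$ fails in general. Donoso and Sun \cite{DS} showed that every exponent below $4$ fails. Finitary analogues were proved with regularity lemmas by Mandache \cite{Man} and Berger \cite{Ber}. Fox, Sah, Sawhney, Stoner and Zhao \cite{FSSSZ} showed that the optimal finitary bound at density $\delta$ is $\delta^{4-o(1)}$ and $\omega(\delta^4)$.

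We know of two proofs of Theorem~\ref{main}.
\begin{itemize}
\item Chu \cite{Chu} uses Host's box seminorms and his theorem on magic extensions \cite{Host}. She proves that ergodic components of magic systems are magic, builds a tower of three extensions, and describes a threefold joining in terms of Kronecker factors.
\item Chu and Zorin-Kranich \cite{CZ} give a more streamlined proof, which also covers amenable groups. It uses an ergodic version of Austin's sated extensions \cite{Aus}, obtained as an inverse limit. A cube measure shows that this extension is magic. The averages are then controlled by van der Corput's inequality and the splitting into relatively almost periodic and relatively weakly mixing functions. These steps remain when the group is $\Z$.
\end{itemize}

\subsection*{What is new}
Write $Tf=f\circ T$ and, for bounded measurable $f_0,f_1,f_2\colon X\to\C$, put
\[
\Lambda_n(f_0,f_1,f_2)=\int f_0\cdot T^nf_1\cdot S^nf_2\,d\mu .
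\]
A sequence on $\Z$ is \emph{almost periodic} if it is a uniform limit of finite linear combinations of sequences $\lambda^n$ with $|\lambda|=1$. We write $\Av$ for the average over a finite set.

\begin{proposition}\label{key}
There are $\sigma$-algebras $\CB_0,\CB_1,\CB_2\subset\CX$ such that the following hold for all bounded measurable $f_0,f_1,f_2$.
\begin{enumerate}
\item[(a)] If $\E(f_r\mid\CB_r)=0$ for some $r$, then $\Av_{n\in\Phi_k}w_n\Lambda_n(f_0,f_1,f_2)\to0$ for every almost periodic $w$ and every sequence of intervals $\Phi_k\subset\Z$ with $|\Phi_k|\to\infty$.
\item[(b)] If each $f_r$ is $\CB_r$-measurable, then $n\mapsto\Lambda_n(f_0,f_1,f_2)$ is almost periodic.
\end{enumerate}
\end{proposition}

Nearly all the work in the earlier proofs goes into statements of this kind, proved on an extension of $X$. Our contribution is an explicit definition of the $\CB_r$ in $X$ itself, from which (a) and (b) each follow by one elementary lemma (Sections~\ref{sec:a} and~\ref{sec:b}). The proof uses no extensions, joinings, ergodic decomposition, seminorms, van der Corput inequality, spectral theory, regularity lemma or energy increment. Its only input from ergodic theory is the mean ergodic theorem, which is used once. We treat only the setting of Theorem~\ref{main}, not amenable groups.

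The proof also allows $\epsilon=0$ when $\mu(A)<1$. This comes from the equality case of an inequality, and could be extracted from Chu's argument as well.

\subsection*{Borrowed ideas}
The deduction of Theorem~\ref{main} from Proposition~\ref{key} follows \cite{Chu,CZ}. Almost periodic weights were introduced for this purpose by Frantzikinakis \cite{Fra}. Inequality \eqref{jensen} is a case of \cite[Lemma 1.6]{Chu}; we reprove it with logarithms, in the manner of Li and Szegedy \cite{LS}. The coordinates $i$, $j$, $i+j+n$ are those of Solymosi's proof of the corners theorem \cite{Sol}, and the sampling argument is Maurey's \cite{Pis}. An algebra of structured functions that is defined by convex combinations and contains the dual functions appears in Tao's proof of Szemer\'edi's theorem \cite{Tao}.

\section{The proposition implies the theorem}\label{sec:deduce}

We use two standard facts about a real almost periodic sequence $u$. First, $\phi\circ u$ is almost periodic for every continuous $\phi\colon\mathbb R\to\mathbb R$, by the Weierstrass approximation theorem. Second, $\{n:|u_n-u_0|<\eta\}$ is syndetic for every $\eta>0$, because a rotation of a torus returns close to its starting point with bounded gaps.

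Let $f=1_A$ and $\delta=\mu(A)$. The case $\delta=1$ is trivial, so assume $0<\delta<1$. Put
\[
g_r=\E(f\mid\CB_r),\qquad I_n=\Lambda_n(f,f,f),\qquad J_n=\Lambda_n(g_0,g_1,g_2).
\]
Since $I_{-n}=\mu(A\cap T^nA\cap S^nA)$, it suffices to show that $\{n:I_n>\delta^4\}$ is syndetic.

\smallskip
\noindent\emph{Step 1: $J_0>\delta^4$.}
By the definition of conditional expectation, $g_r>0$ almost everywhere on $A$, and
\[
\int_A\log g_r\,d\mu=\int g_r\log g_r\,d\mu\ \ge\ \delta\log\delta .
\]
Here $0\log0=0$. The inequality is Jensen's, for the strictly convex function $t\log t$, and it is strict unless $g_r=\delta$ almost everywhere. Jensen's inequality for the exponential on $A$ now gives
\begin{equation}\label{jensen}
J_0\ \ge\ \int_Ag_0g_1g_2\,d\mu\ \ge\ \delta\exp\Big(\frac1\delta\sum_{r=0}^2\int_A\log g_r\,d\mu\Big)\ \ge\ \delta^4 .
\end{equation}
The last inequality is strict unless $g_0=g_1=g_2=\delta$, and in that case $J_0=\delta^3>\delta^4$.

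\smallskip
\noindent\emph{Step 2: $\{n:I_n>\theta\}$ is syndetic for every $\theta<J_0$.}
Suppose not. Then there are intervals $\Phi_k$ with $|\Phi_k|\to\infty$ on which $I_n\le\theta$. By (b), $J$ is almost periodic, and hence so is $w_n=\max(J_n-\theta,0)$. We have
\[
I_n-J_n=\Lambda_n(f-g_0,f,f)+\Lambda_n(g_0,f-g_1,f)+\Lambda_n(g_0,g_1,f-g_2),
\]
and (a) applies to each term. Therefore
\[
\Av_{n\in\Phi_k}w_n^2=\Av_{n\in\Phi_k}w_n(J_n-\theta)\le\Av_{n\in\Phi_k}w_n(J_n-I_n)\longrightarrow0 .
\]
This is impossible, since $w_n>w_0/2>0$ on a syndetic set. Taking $\theta=\delta^4$ proves Theorem~\ref{main}.\qed

\section{Mixtures, and the proof of (a)}\label{sec:a}

For a finite set $W\subset\Z$, an \emph{atom} on $W\times W$ is a matrix of the form $(a(i)b(j))_{i,j\in W}$, where $a,b\colon W\to\C$ satisfy $|a|,|b|\le1$. Let $R_W$ be the convex hull of the atoms. It is the convex hull of a compact set in a finite dimensional space, so it is compact.

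\begin{definition}
A matrix $G\colon\Z\times\Z\to\C$ is a \emph{mixture} if its restriction to $W\times W$ lies in $R_W$ for every finite $W\subset\Z$. For commuting invertible measure preserving transformations $U,V$ of $X$, let $\CM(U,V)$ be the set of measurable functions $g$ with $|g|\le1$ such that
\[
\big(g(U^iV^jx)\big)_{i,j\in\Z}\quad\text{is a mixture for almost every }x .
\]
Let $\CB(U,V)$ be the $\sigma$-algebra generated by $\CM(U,V)$.
\end{definition}

Replacing $U$ or $V$ by its inverse does not change $\CM(U,V)$. Entrywise products and complex conjugates of atoms are atoms. So $\CM(U,V)$ is closed under products and conjugation, and it contains $1$. By the monotone class theorem for functions,
\begin{equation}\label{dense}
\text{the linear span of $\CM(U,V)$ is dense in $L^3(X,\CB(U,V),\mu)$.}
\end{equation}
The $\sigma$-algebra $\CB_r$ of Proposition~\ref{key} is the one generated by $\CM_r$, where
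\[
\CM_0=\CM(T,S),\qquad \CM_1=\CM(T,ST^{-1}),\qquad \CM_2=\CM(TS^{-1},S).
\]

\begin{lemma}\label{dual}
Let $h,u,v$ be bounded measurable functions with $\E(h\mid\CB(U,V))=0$. Let $|\lambda|=1$, and let $\Phi_k$ be intervals with $|\Phi_k|\to\infty$. Then
\[
\Av_{n\in\Phi_k}\lambda^n\int h\cdot U^nu\cdot V^nv\,d\mu\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We may assume $|u|,|v|\le1$. Put $D_k=\Av_{n\in\Phi_k}\lambda^n\,U^nu\cdot V^nv$, so that $|D_k|\le1$. We must show that $\int hD_k\,d\mu\to0$. Every subsequence of $(D_k)$ has a further subsequence converging weakly in $L^2(\mu)$, so we may assume that $D_k\to D$ weakly, with $|D|\le1$. It suffices to show that $D\in\CM(U,V)$, since then $\int hD\,d\mu=0$.

Fix a finite $W\subset\Z$. For $i,j\in W$, the substitution $m=n+i+j$ gives
\[
D_k(U^iV^jx)=\Av_{m\in\Phi_k+i+j}\ \Big[\lambda^{m-i}\,v(U^iV^{m-i}x)\Big]\Big[\lambda^{-j}\,u(U^{m-j}V^jx)\Big].
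\]
Let $F_k(x)$ be the $W\times W$ matrix given by the same formula with $m$ ranging over $\Phi_k$ instead. The first bracket does not depend on $j$ and the second does not depend on $i$. Thus $F_k(x)$ is an average of atoms, and lies in $R_W$.

The change of range alters the $(i,j)$ entry by at most $2|i+j|/|\Phi_k|$. Hence $F_k$ converges weakly in $L^2(\mu;\C^{W\times W})$ to $x\mapsto(D(U^iV^jx))_{i,j\in W}$. The functions with values almost everywhere in $R_W$ form a closed convex subset of this Hilbert space, and such a set is weakly closed. So $(D(U^iV^jx))_{i,j\in W}\in R_W$ for almost every $x$. There are only countably many $W$, so $D\in\CM(U,V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(a)]
The sequence $\Lambda_n(f_0,f_1,f_2)$ is bounded, so by linearity and uniform approximation we may assume $w_n=\lambda^n$. The case $r=0$ is then Lemma~\ref{dual} with $(U,V)=(T,S)$. For $r=1$ and $r=2$, apply the lemma to the two expressions
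\[
\Lambda_n(f_0,f_1,f_2)=\int f_1\cdot T^{-n}f_0\cdot(ST^{-1})^nf_2\,d\mu=\int f_2\cdot(TS^{-1})^nf_1\cdot S^{-n}f_0\,d\mu ,
\]
noting that $\CB(T^{-1},ST^{-1})=\CB_1$ and $\CB(TS^{-1},S^{-1})=\CB_2$.
\end{proof}

\section{One orbit, and the proof of (b)}\label{sec:b}

Let $[N]=\{1,\dots,N\}$. Let $\CP_L$ be the set of sequences $n\mapsto\sum_{l=1}^Lz_l\lambda_l^n$ with $|z_l|\le1$ and $|\lambda_l|=1$; the $\lambda_l$ need not be distinct. The point of the next lemma is that neither the number of frequencies nor the error depends on $N$.

\begin{lemma}\label{finite}
Let $G_0,G_1,G_2$ be mixtures and let $K,N$ be positive integers. Put
\[
s_N(n)=\Av_{i,j\in[N]}G_0(i,j)\,G_1(i+j+n,\,j)\,G_2(i,\,i+j+n).
\]
Then there is $p\in\CP_{K^4}$ such that $|s_N(n)-p(n)|\le16/\sqrt K$ whenever $|n|\le N$.
\end{lemma}

\begin{proof}
For $|n|\le N$, all the indices lie in $W=\{-N+1,\dots,3N\}$, which has $4N$ elements.

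\smallskip
\noindent\emph{Sampling.}
On $W\times W$, the matrix $G_r$ is the expected value of a random atom. Let $G_r'$ be the average of $K$ independent copies of this atom. Each entry $G_r'(i,j)$ has mean $G_r(i,j)$ and variance at most $1/K$. So we can fix an outcome with
\[
\sum_{i,j\in W}|G_r(i,j)-G_r'(i,j)|^2\le\frac{16N^2}K .
\]
For each $n$ with $|n|\le N$, the three maps sending $(i,j)$ to $(i,j)$, to $(i+j+n,j)$ and to $(i,i+j+n)$ are injections from $[N]^2$ into $W\times W$. All matrix entries have modulus at most $1$. By the Cauchy--Schwarz inequality, replacing $G_0,G_1,G_2$ by $G_0',G_1',G_2'$ one at a time therefore changes $s_N(n)$ by at most $4/\sqrt K$ each time. After expanding the product, the resulting sequence is an average of $K^3$ sequences of the form
\[
t(n)=\Av_{i,j\in[N]}a(i)\,b(j)\,c(i+j+n),\qquad |a|,|b|,|c|\le1 .
\]

\noindent\emph{Fourier expansion.}
On $W$ write $c(m)=\sum_\lambda\gamma_\lambda\lambda^m$, where $\lambda$ runs over the $4N$-th roots of unity. Then
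\[
t(n)=\sum_\lambda\alpha_\lambda\beta_\lambda\gamma_\lambda\lambda^n,\qquad\text{where}\quad
\alpha_\lambda=\Av_{i\in[N]}a(i)\lambda^i,\quad\beta_\lambda=\Av_{j\in[N]}b(j)\lambda^j .
\]
Each of $\alpha_\lambda,\beta_\lambda,\gamma_\lambda$ has modulus at most $1$, and Parseval's identity on $\Z/4N\Z$ gives
\[
\sum_\lambda|\alpha_\lambda|^2\le4,\qquad\sum_\lambda|\beta_\lambda|^2\le4,\qquad\sum_\lambda|\gamma_\lambda|^2\le1 .
\]
So at most $K$ terms have $|\gamma_\lambda|\ge1/\sqrt K$, and the other terms contribute at most $K^{-1/2}\sum_\lambda|\alpha_\lambda\beta_\lambda|\le4/\sqrt K$. Thus each $t$ is within $4/\sqrt K$ of an element of $\CP_K$ for $|n|\le N$. Let $p\in\CP_{K^4}$ be the average of these $K^3$ elements. The total error is at most $12/\sqrt K+4/\sqrt K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(b)]
The form $\Lambda_n$ is trilinear, and H\"older's inequality gives $|\Lambda_n(f_0,f_1,f_2)|\le\|f_0\|_3\|f_1\|_3\|f_2\|_3$ for all $n$. Linear combinations and uniform limits of almost periodic sequences are almost periodic. By \eqref{dense}, we may therefore assume that $f_r\in\CM_r$ for $r=0,1,2$. Then for almost every $x$ the three matrices
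\[
G_0(i,j)=f_0(T^iS^jx),\qquad G_1(m,j)=f_1(T^{m-j}S^jx),\qquad G_2(i,m)=f_2(T^iS^{m-i}x)
\]
are mixtures. For these matrices, the sequence in Lemma~\ref{finite} is
\[
s_N(n)=\Av_{i,j\in[N]}\big(f_0\cdot T^nf_1\cdot S^nf_2\big)(T^iS^jx).
\]
By ergodicity and the mean ergodic theorem for $\Z^2$-actions, for each $n$ this function of $x$ converges in $L^2(\mu)$ to the constant $\Lambda_n(f_0,f_1,f_2)$ as $N\to\infty$. By a diagonal argument, there is a subsequence of $N$ along which it converges almost everywhere for every $n$. Fix one point $x$ at which this convergence holds for every $n$ and $G_0,G_1,G_2$ are mixtures.

Now fix $K$. For each $N$ in the subsequence, let $p_N\in\CP_{K^4}$ be given by Lemma~\ref{finite}. Along a further subsequence the $K^4$ coefficients and $K^4$ frequencies of $p_N$ converge, so $p_N$ converges pointwise to some $p\in\CP_{K^4}$. Letting $N\to\infty$ with $n$ fixed gives
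\[
|\Lambda_n(f_0,f_1,f_2)-p(n)|\le16/\sqrt K\qquad\text{for every }n\in\Z .
\]
Since $K$ is arbitrary, $\Lambda_n(f_0,f_1,f_2)$ is almost periodic.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The same proof gives Chu's exponent $3$ for product systems \cite[Theorem 1.3]{Chu}. Let $X=Y_1\times Y_2$ with the product measure, and let $T=T'\times\mathrm{Id}$ and $S=\mathrm{Id}\times S'$ with $T',S'$ ergodic. The indicator of every measurable rectangle lies in $\CM_0$, so $\CB_0=\CX$ and $g_0=1_A$. The term $r=0$ in \eqref{jensen} then vanishes, which gives $J_0\ge\mu(A)^3$. Step 2 of Section~\ref{sec:deduce} now applies with $\theta=\mu(A)^3-\epsilon$.
\end{remark}

\end{document}
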